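# Erasing walls: a short proof of the Turaev–Virelizier theorem on state-sum HQFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev and Virelizier proved that a spherical $G$-fusion category whose neutral component has invertible dimension defines a 3-dimensional homotopy quantum field theory with target $K(G,1)$. We give a short proof that covers every group, every commutative ground ring and all skeletons, with or without boundary. It rests on one identity: a wall of a ball-shaped chamber can be erased. Gauge invariance is a special case of this identity, and independence of the skeleton follows by cutting convex polytopes with planes.

## 1. Introduction

### Previous proofs

The state sum for $G=1$ is due to Turaev and Viro [TuVi] and to Barrett and Westbury [BW1]. Turaev [Tu] introduced a version for crossed group-categories. The theorem proved here is due to Turaev and Virelizier [TV2, Theorems 7.1, 8.2 and 8.4]. Sözer and Virelizier [SV] extended it to crossed modules. The known approaches to invariance are the following.

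* **Moves on skeletons.** The proof in [TV2] uses the theorem that four local moves connect any two skeletons [TV1, Lemmas 7.1 and 8.1]. That theorem rests on move theorems of Pachner and Matveev–Piergallini type. Further sequences of moves are then constructed to reverse a region and to perform a gauge transformation.
* **Moves on cell decompositions.** For $G=1$, Kirillov and Balsam [KB] check three cell-erasing moves. That these suffice is Kirillov's theorem [Ki], which uses Alexander's theorem on stellar moves.
* **Handles.** Walker [Wa] uses the theorem that slides and cancellations connect all handle decompositions. Bartlett [Ba], for $G=1$, uses Juhász's presentation of the cobordism category. Costantino, Geer, Haïoun and Patureau-Mirand [CGHP] use a graded version of that presentation, over a field.
* **Shellings.** Feng and Liu [FL] recover the HQFT over $\mathbb C$ from common subdivisions. They use the shellability results of Adiprasito and Benedetti [AB], relative PL transversality, and a separate argument for gauge invariance.

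Several of these works also treat higher dimensions or non-semisimple categories, which we do not.

### What is new

The theorem is not new; the proof is. We show directly that the state sum of a skeleton equals that of *every* triangulation containing it as a full subcomplex. Any two skeletons lie in one such triangulation. The topological argument consists of Lemma 6 and Proposition 7. It uses no theorem on Pachner, stellar, spine or handle moves, no presentation of the cobordism category, and no shellability. We take definitions from [TV1, TV2] but none of their lemmas.

The tools are familiar. Sliding over Kirby-coloured curves appears in Roberts's treatment of the Turaev–Viro invariant [Ro], and in graded form in [CGP]. Diagrams on handlebodies are evaluated by cutting along discs in [CGPT]. Erasing a wall corresponds to cancelling a 2-handle against a 3-handle. Repeated bisection by planes is a classical device for polytopes; see for example [Tv]. Our contribution is the observation that these tools suffice.

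### Background assumed

As usual in dimension 3, we pass freely between smooth and piecewise linear (PL) manifolds. Skeletons are subpolyhedra. We use three standard facts.

**(F1) Graphical calculus** [BW2]. For a spherical category, a diagram in a disc represents a morphism, and a diagram on an oriented sphere has a scalar value. Both are isotopy invariant.

**(F2) Elementary PL topology** [RS, Chapters 2–3]. Finitely many compact subpolyhedra of a compact PL manifold are subcomplexes of one triangulation. After a barycentric subdivision they are *full*: each contains every simplex whose vertices it contains. A PL map of compact polyhedra is linear on the simplices of some subdivision. A regular neighbourhood is a compact manifold, and so is its intersection with the ambient boundary.

**(F3)** A compact PL 3-manifold whose interior is homeomorphic to $\mathbb R^3$ is a PL ball. This follows from the PL Schoenflies theorem and the uniqueness of the PL structure on $\mathbb R^3$ [Mo]. It serves only to put the word "ball" in the definition of a skeleton into PL form.

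## 2. The theorem

### Categories

Fix a commutative ring $\Bbbk$ and a discrete group $G$. A *spherical $G$-fusion category* is a $\Bbbk$-additive spherical category $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$, with $\mathcal C_g\otimes\mathcal C_h\subset\mathcal C_{gh}$, such that:

* every object is a finite direct sum of simple objects, where *simple* means $\operatorname{End}=\Bbbk$;
* there are no nonzero morphisms between non-isomorphic simple objects;
* the unit $\mathbf 1\in\mathcal C_1$ is simple;
* each $\mathcal C_g$ has a finite, nonzero number of isomorphism classes of simple objects.

Choose representatives $I=\bigsqcup_g I_g$ of these classes, with $\mathbf 1\in I_1$. Put $d_i=\dim(i)$ and
$$D=\sum_{i\in I_1}d_i^2 .$$
We assume that $D$ is invertible in $\Bbbk$.

### Diagrams

A *diagram* on an oriented surface is an oriented graph, with closed curves allowed, whose edges are coloured by objects and whose vertices are labelled as follows. A transverse path *reads* the ordered tensor product of the colours it crosses, dualized at negative crossings. A vertex is labelled by an element of $\operatorname{Hom}(\mathbf 1,U)$, where $U$ is read clockwise around it. Different starting points give canonically isomorphic modules. For a coloured graph $A$, let $H(A)$ be the tensor product of these modules over the vertices.

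Decomposing $U$ into simple objects shows that composition pairs the free modules $\operatorname{Hom}(\mathbf 1,U)$ and $\operatorname{Hom}(U,\mathbf 1)\cong\operatorname{Hom}(\mathbf 1,U^*)$ perfectly. We write $u_\mu$ and $u^\mu$ for dual bases. In particular $H(A^{\rm op})^*\cong H(A)$, where $A^{\rm op}$ is obtained by reversing both the edges and the surface.

Let $S$ be the boundary of a thin regular neighbourhood of a graph in an oriented 3-manifold, oriented as the boundary of the outside. It has one *meridian* for each edge of the graph. Let $\Gamma$ be a diagram on $S$ transverse to the meridians. Cut $S$ along each meridian. Cap the two new circles with discs, each with one vertex joined to all the cut strands, and label these two vertices $u_\mu$ and $u^\mu$. (If no strand is cut, the caps are empty.) This leaves one sphere for each vertex of the graph. Multiply their values and sum over all the indices $\mu$. The result is denoted $\langle\Gamma\rangle\in\Bbbk$.

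### Manifolds and skeletons

A *$G$-surface* is a closed oriented surface with a base point in each component and a based homotopy class of maps to $K(G,1)$. A *$G$-manifold* is a compact oriented 3-manifold $M$ with a base point in each boundary component and such a class of maps. Equivalently, $M$ carries a principal left $G$-bundle $E$ with a marked point over each base point, up to isomorphism. The $G$-surfaces and the homeomorphism classes of $G$-cobordisms form a symmetric monoidal category $\mathrm{Cob}^G$.

A *skeleton* of a surface is an oriented graph $A$ that misses the base points, has all valences at least 2, and has a union of open discs as its complement.

A *stratified polyhedron* is a compact polyhedron $X$ of dimension at most 2 with a finite graph $\Theta\subset X$ satisfying two conditions. First, $X\setminus\Theta$ is an oriented surface without boundary; its components are the *regions*. Second, near an interior point of an edge, $X$ is a book with $n\ge0$ pages bound along that edge.

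Let $A$ be a skeleton of $\partial M$. A stratified polyhedron $X\subset M$ *ends on $A$* if:

* near $\partial M$ it is the product of $A$ with an interval;
* the edge leaving $\partial M$ at each vertex of $A$, called a *leg*, ends in $\operatorname{int}M$;
* the region $r_a$ adjacent to an edge $a$ of $A$ is a disc adjacent to no other edge of $A$.

It is a *skeleton of $(M,A)$* if, in addition, it is the closure of its regions, every edge outside $A$ has at least two pages, and every component of $M\setminus X$ is an open or half-open 3-ball. Regions other than the $r_a$ need not be discs, and links of vertices need not be connected.

Let $s$ be a section of $E$ over $M\setminus X$ passing through the marked points. Along a region $r$ it has limits $s_-$ and $s_+$ from the negative and positive sides. Define the *degree* $\ell(r)\in G$ by
$$s_-=\ell(r)\,s_+ .$$
A *$G$-skeleton* is a skeleton with a labelling $\ell$ that arises from a section in this way, and likewise for surfaces. This is the definition in [TV2]: a labelling represents the given homotopy class exactly when the marked bundle obtained by gluing trivial bundles according to the labels is isomorphic to $E$.

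Fix a $G$-skeleton $A$ of $\partial M$. Since each boundary component has a base point, the labels of $A$ determine the corresponding section $s_A$ over $\partial M\setminus A$. The $G$-skeletons of $(M,A)$ are those whose labels extend the labels of $A$, that is, whose sections extend $s_A$.

### The state sum

Fix a *colouring* of $A$, meaning an object $c(a)\in I_{\ell(a)}$ for each edge $a$. Put $d_A=\prod_a d_{c(a)}$. Let $X$ end on $A$, and let $s$ extend $s_A$. A colouring of $X$ assigns $c(r)\in I_{\ell(r)}$ to each region, with $c(r_a)=c(a)$.

Form the surface $S$ from the vertices and edges of $\Theta$ that lie in $\operatorname{int}M$. A colouring turns $X\cap S$ into a coloured graph $\Gamma_c$. It is oriented so that a path crossing $r$ positively reads $c(r)$. Its vertices are the points where the legs cross $S$, so they can be labelled by any $\alpha\in H(A^{\rm op})$. Define $Z(X,s)\in H(A^{\rm op})^*$ by
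$$Z(X,s)(\alpha)=D^{-|X|}\sum_c\ \prod_r d_{c(r)}^{\chi(r)}\ \langle\Gamma_c(\alpha)\rangle, \tag{1}$$
where $|X|$ is the number of components of the complement of $X$.

For a skeleton, (1) is the state sum of [TV2]. The capped spheres are the vertex links used there, and the sums over dual bases are the contractions along the edges.

**Theorem.** *Let $\mathcal C$ be a spherical $G$-fusion category over a commutative ring $\Bbbk$, with $D$ invertible.*

**(a)** *For every $G$-manifold $M$ and every coloured $G$-skeleton $A$ of $\partial M$, the pair $(M,A)$ has a $G$-skeleton. The sum (1) has the same value $|M,A|$ on all $G$-skeletons of $(M,A)$, and does not depend on the representatives $I$. In particular, a closed $G$-manifold has an invariant $|M|\in\Bbbk$.*

**(b)** *These sums define an HQFT: a symmetric monoidal functor from $\mathrm{Cob}^G$ to finitely generated projective $\Bbbk$-modules, whose value on a closed $G$-manifold $M$ is $|M|$.*

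## 3. Sliding a strand

**Lemma 1.** *Each $d_i$ is invertible, and the following identities hold.*

*For $\varphi\colon U\to V$, with dual bases $u_\mu,u^\mu$ for $U$ and $v_\nu,v^\nu$ for $V$,*
$$\sum_\mu \varphi u_\mu\otimes_\Bbbk u^\mu=\sum_\nu v_\nu\otimes_\Bbbk v^\nu\varphi. \tag{2}$$

*Let $U\in\mathcal C_g$. For each $m\in I_g$, let $q_\mu\colon m\to U$ and $p^\mu\colon U\to m$ be dual bases for the pairing $\operatorname{tr}(pq)$. Then*
$$\mathrm{id}_U=\sum_{m\in I_g}d_m\sum_\mu q_\mu p^\mu. \tag{3}$$

*For every $g\in G$,*
$$\sum_{i\in I_g}d_i^2=D. \tag{4}$$

*Proof.* The modules $\operatorname{Hom}(\mathbf 1,i\otimes i^*)$ and $\operatorname{Hom}(i\otimes i^*,\mathbf 1)$ are isomorphic to $\operatorname{End}(i)$, so they are freely generated by the cup and the cap. Their pairing is perfect and takes the value $d_i$ on these generators. Hence $d_i$ is invertible.

Both sides of (2) equal $\sum_{\mu,\nu}(v^\nu\varphi u_\mu)\,v_\nu\otimes u^\mu$.

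The right side of (3) does not depend on the choice of dual bases. Decompose $U$ into simple objects. Take the inclusions as the $q_\mu$, and the projections divided by $d_m$ as the $p^\mu$. This gives (3).

For (4), fix $x\in I_g$. For $i\in I_g$ and $j\in I_1$, let $n_{ij}$ be the rank of $\operatorname{Hom}(x\otimes j,i)\cong\operatorname{Hom}(j,x^*\otimes i)$. Then $d_xd_j=\sum_i n_{ij}d_i$ and $d_xd_i=\sum_j n_{ij}d_j$. So
$$d_xD=\sum_{i,j}n_{ij}d_id_j=d_x\sum_{i\in I_g}d_i^2,$$
and we cancel $d_x$. ∎

**Lemma 2.** *The value $\langle\Gamma\rangle$ is invariant under isotopy of $\Gamma$ in $S$. It depends on the part of $\Gamma$ in a disc only through the morphism represented there, and does so linearly.*

*Proof.* By (F1), the value is constant as long as $\Gamma$ stays transverse to the meridians. A generic isotopy fails to be transverse only when a vertex, a cup or a cap crosses a meridian. Let $\varphi$ be that morphism, tensored with the identities of the other strands crossing the meridian. Identity (2) says that cutting on either side of $\varphi$ gives the same value. This proves the first claim. For the second, isotope the disc off the meridians and use (F1). ∎

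A closed curve may be coloured by the formal sum $\Omega_g=\sum_{i\in I_g}d_i\,i$. By Lemma 2, the resulting value does not depend on the representatives: insert an isomorphism and its inverse, and move one of them round the curve. In the same way, we may reverse the curve if we replace $\Omega_g$ by $\Omega_{g^{-1}}$.

**Lemma 3 (sliding).** *Let $\delta$ be a closed curve of $\Gamma$ coloured $\Omega_h=\sum d_j\,j$. Suppose an embedded arc crosses $\Gamma$ just twice, first at another strand and then at $\delta$, and reads $U\otimes j$ with $U\in\mathcal C_g$. Replace that strand by its band sum, along the arc, with a parallel copy of $\delta$ on the near side. Recolour $\delta$ by $\Omega_{gh}$. Then $\langle\Gamma\rangle$ is unchanged.*

*Proof.* Bring the two strands together along the arc and apply (3) to $U\otimes j$. This gives a sum over $j\in I_h$, $m\in I_{gh}$ and $\mu$, with weights $d_jd_m$. In each term, two vertices
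$$p^\mu\colon U\otimes j\to m,\qquad q_\mu\colon m\to U\otimes j$$
divide $\delta$ into a short arc coloured $m$ and a long arc coloured $j$.

Bending the $U$-strands turns these labels into bases
$$\bar p^\mu\colon j\to U^*\otimes m,\qquad \bar q_\mu\colon U^*\otimes m\to j.$$
They are again dual, because $\operatorname{tr}(\bar q_\mu\bar p^\nu)$ and $\operatorname{tr}(p^\nu q_\mu)$ are the same theta graph on the sphere.

Move $q_\mu$ along the long arc, dragging its $U$-strand behind it, until it reaches $p^\mu$ from the other side. Now sum over $j$ and $\mu$. By (3) for $U^*\otimes m\in\mathcal C_h$,
$$\sum_{j,\mu}d_j\,\bar p^\mu\bar q_\mu=\mathrm{id}_{U^*\otimes m},$$
so the two vertices disappear. What remains is the band sum, together with $\delta$ coloured $\sum d_m\,m=\Omega_{gh}$. ∎

## 4. Erasing a wall

Fix $M$, the coloured $G$-skeleton $A$, and $\alpha\in H(A^{\rm op})$. To keep the boundary data fixed during the argument, attach an outer collar:
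$$M^+=M\cup(\partial M\times[0,1]).$$
Extend $E$ over the collar as a product. If $M$ is closed, the collar is empty.

A *foam* is any compact polyhedron $X$ of dimension at most 2 with $A\subset X\subset M$. Put $X^+=X\cup(A\times[0,1])$. The *chambers* of $X$ are the components of $M^+\setminus X^+$. A *section for $X$* is a section of $E$ over the chambers that equals $s_A$ on the collar.

We use stratifications of $X^+$ that end on $A\times\{1\}$ and are the product stratification on $A\times(0,1]$. Every triangulation of $X$ in which $A$ and its vertices are subcomplexes gives one. In this section and the next, $Z(X,s)$ means the sum (1) for $X^+\subset M^+$. For a skeleton this changes nothing, since its strata can be prolonged through the collar.

If all regions are discs, each region other than the $r_a$ meets $S$ in a single closed curve $\gamma_r$. In that case (1) becomes
$$Z(X,s)=D^{-|X|}\,d_A\,\langle\Gamma\rangle,\qquad\text{with each $\gamma_r$ coloured }\Omega_{\ell(r)}. \tag{5}$$

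**Lemma 4.** *The sum $Z(X,s)$ does not depend on the stratification, on the orientations of the regions, or on $I$.*

*Proof.* For a triangulation, the last two claims follow from (5) and the remarks before Lemma 3. Any two stratifications are refined by one triangulation of $X$. So it suffices to compare a stratification with a triangulation refining it. Orient the new regions like the old ones containing them.

The meridian of a new edge inside an old region reads $i\otimes j^*$, where $i$ and $j$ are the adjacent colours. The term vanishes unless $i=j$. Hence only colourings that are constant on old regions contribute. Consider an old region $r$ of colour $i$.

* Each new region in $r$ has weight $d_i$.
* For each new edge in $r$, the dual bases are the cup and $d_i^{-1}$ times the cap. The edge contributes $d_i^{-1}$ and leaves plain arcs in the links of its endpoints.
* Each new vertex in $r$ then has a circle as its link, and contributes $d_i$.

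The product of these factors is $d_i^{\chi(r)}$.

The link of a new vertex inside an old edge is now the two-vertex graph that computes the composition pairing. Since $\sum_\mu u_\mu(u^\mu x)=x$, such a vertex can be omitted. The old vertices have their old links. So the two sums agree. ∎

Thus $Z(X,s)$ depends only on the subset $X$ and the section $s$.

**Lemma 5 (erasing a wall).** *Let $X$ be a foam with section $s$. Let $B\subset M$ be a closed PL 3-ball with $X\cap B=\partial B$. Let $w\subset\partial B$ be a PL disc whose interior is open in $X^+$, and put $X'=X\setminus\operatorname{int}w$. Let $s'$ be the unique section for $X'$ that agrees with $s$ outside $B$. Then*
$$Z(X,s)=Z(X',s').$$

The section $s'$ is obtained by continuing $s$ from the outside through the opening $w$. This is possible because $E$ is trivial over $B$.

*Proof.* Triangulate $X$ so that $\partial B$ and $w$ are subcomplexes, and forget the edges and vertices interior to $w$. The resulting graph stratifies both foams, with the same surface $S$, and all regions are discs. So (5) applies to both. Call the two diagrams $\Gamma$ and $\Gamma'$.

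Let $r_0=\operatorname{int}w,\ r_1,\dots,r_n$ be the regions in $\partial B$, oriented so that their positive sides are outside $B$. Let $g_0,\dots,g_n$ be their degrees for $s$. Inside $B$ we have $s'=g_0^{-1}s$. Hence $r_\nu$ has degree $g_0^{-1}g_\nu$ for $s'$, and the degrees of all other regions are unchanged.

The surface $S\cap B$ is parallel to a neighbourhood in $\partial B$ of the graph $\Theta\cap\partial B$. It is therefore a sphere with $n+1$ holes. Its boundary curves are $\gamma_\nu=\gamma_{r_\nu}$, coloured $\Omega_{g_\nu}$, and its interior misses $\Gamma$.

Fix the colour $i\in I_{g_0}$ of $\gamma_0$. An arc that enters this surface through $\gamma_0$ and leaves through $\gamma_1$ reads $i^*\otimes j$, with $j\in I_{g_1}$. By Lemma 3, we may slide $\gamma_0$ over $\gamma_1$ and recolour $\gamma_1$ by $\Omega_{g_0^{-1}g_1}$. The new $\gamma_0$, together with $\gamma_2,\dots,\gamma_n$, bounds a sphere with one hole fewer. Repeat for $\gamma_2,\dots,\gamma_n$.

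At the end, $\gamma_0$ bounds an empty disc and the rest of the diagram is $\Gamma'$. The circle has value $d_i$, and it has weight $d_i$ in $\Omega_{g_0}$. By (4),
$$\langle\Gamma\rangle=\sum_{i\in I_{g_0}}d_i^2\,\langle\Gamma'\rangle=D\,\langle\Gamma'\rangle .$$
Erasing the wall merges $\operatorname{int}B$ with a different chamber, so $|X'|=|X|-1$. The lemma now follows from (5). ∎

## 5. Proof of part (a)

A section for a foam restricts to a section for every larger foam. In Lemma 6 and Proposition 7, all sections are restrictions of the given one, and we omit them from the notation. For a cell complex $K$, let $K^{(2)}$ be the union of its cells of dimension at most 2.

**Lemma 6 (emptying a ball).** *Let $X$ be a foam with a section, and let $B\subset M$ be a closed PL 3-ball with $X\cap B=\partial B$. Let $K$ be a complex of convex cells, identified with $B$ by a PL homeomorphism. Then*
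$$Z(X\cup K^{(2)})=Z(X).$$

*Proof.* First suppose that, in some PL coordinates, $B$ is a convex polytope in $\mathbb R^3$ and $K$ is a linear triangulation of it. Let $\Pi_1,\dots,\Pi_n$ be the planes spanned by the triangles of $K$.

Start from either $X$ or $X\cup K^{(2)}$, and add the sets $\Pi_\nu\cap B$ one after another. At every stage the chambers inside $B$ are interiors of convex polytopes. Adding a plane cuts some of them in two. Make these cuts one at a time. By Lemma 5, applied to one of the two halves, each cut preserves $Z$. Both starting points lead to the same foam $X\cup\bigcup_\nu(\Pi_\nu\cap B)$. This proves the special case.

In general, choose a PL homeomorphism from $B$ to a tetrahedron. Choose a simplicial subdivision $L$ of $K$ on whose simplices it is linear. Apply the special case first to each 3-cell of $K$ and then to the tetrahedron:
$$Z(X\cup K^{(2)})=Z(X\cup L^{(2)})=Z(X). \qquad ∎$$

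**Proposition 7.** *Let $P$ be a skeleton of $(M,A)$ with a section. Let $T$ be a triangulation of $M$ in which $P$ is a full subcomplex. Then $Z(T^{(2)})=Z(P)$.*

*Proof.* Let $\lambda\colon M\to[0,1]$ be linear on each simplex of $T$, equal to 0 at the vertices in $P$ and to 1 at the other vertices. By fullness, $\lambda^{-1}(0)=P$. Put
$$N=\lambda^{-1}[0,\tfrac12],\qquad F=\lambda^{-1}(\tfrac12).$$
Call a simplex *mixed* if $\lambda$ is not constant on it.

Let $B$ be a component of $\lambda^{-1}[\frac12,1]$. This set is a regular neighbourhood of $\lambda^{-1}(1)$, so $B$ is a compact 3-manifold. Each mixed simplex is the join of its faces $\lambda=0$ and $\lambda=1$. Stretching along the join lines identifies $B\setminus F$ with a component of $M\setminus P$, which is an open or half-open ball. By (F3), $B$ is a PL ball. The compact surface $B\cap\partial M$ is empty or has interior $\mathbb R^2$, so it is empty or a disc.

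We show that $Z$ is constant along the following chain of foams, all of which contain $P$:
$$T^{(2)}\ \subset\ T^{(2)}\cup F\ \supset\ (T^{(2)}\cap N)\cup F\ \supset\ T^{(2)}\cap N\ \supset\ P .$$

*Step 1.* Adding $F$ cuts each mixed tetrahedron into two convex polytopes. Apply Lemma 5 to each cut.

*Step 2.* Each ball $B$ is decomposed into convex cells by $T$ and $F$. Empty it by Lemma 6. If $B\cap\partial M$ is a disc, then erase its interior by Lemma 5. This removes everything outside $N$.

*Step 3.* For each mixed tetrahedron $\tau$, erase the wall $\tau\cap F$ of the convex polytope $\tau\cap N$, by Lemma 5.

*Step 4.* The foam $T^{(2)}\cap N$ is the union of $P$ and the polygons $\tau\cap N$, where $\tau$ runs over the mixed triangles. Stratify it by these polygons and the simplices of $P$. Each polygon has an edge $\tau\cap F$ with only one page. Since $\operatorname{Hom}(\mathbf 1,i)=0$ for $i\in I\setminus\{\mathbf 1\}$, only the colour $\mathbf 1$ contributes on the polygon. This colour is allowed, because the section extends across the polygon.

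Erase the curves coloured $\mathbf 1$. The additional meridians now cross nothing and the additional vertices have empty links, so they all contribute 1. The two sides of each polygon are joined around its free edge. Hence deleting the polygons, and then the remaining segments, does not change the number of chambers. The sum is therefore $Z(P)$. ∎

*Proof of (a).* For existence, take a triangulation $T$ of $M$ in which $A$ and its vertices are subcomplexes. The complement of $(T^{(2)})^+$ consists of open tetrahedra and half-open balls in the collar. With any section, $(T^{(2)})^+$ is a $G$-skeleton of $(M^+,A\times\{1\})\cong(M,A)$.

Now let $(P_0,s_0)$ and $(P_1,s_1)$ be two $G$-skeletons of $(M,A)$. By (F2), choose $T$ so that $P_0$ and $P_1$ are both full subcomplexes. Proposition 7 gives
$$Z(P_0,s_0)=Z(T^{(2)},s_0),\qquad Z(P_1,s_1)=Z(T^{(2)},s_1).$$
As sections for $T^{(2)}$, the two sections agree on the collar, so they differ only inside tetrahedra.

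Apply Lemma 5 to a tetrahedron $B$ and one of its faces. The section $s'$ in that lemma does not depend on the values of $s$ inside $B$. So changing the section inside a tetrahedron does not change $Z$. Hence $Z(T^{(2)},s_0)=Z(T^{(2)},s_1)$. Independence of $I$ was shown in Lemma 4. ∎

## 6. Proof of part (b)

This is the standard passage from state sums to a functor, as in [TuVi, TV2].

For a $G$-skeleton $A$ of a $G$-surface $\Sigma$, let $|A|$ be the number of components of $\Sigma\setminus A$. Put $W(A)=\bigoplus_c H(A,c)$, summed over the colourings of $A$. This is a free module of finite rank. Every $G$-surface has a $G$-skeleton: take the 1-skeleton of a triangulation that misses the base points, and any section through the marked points.

Let $M\colon\Sigma_0\to\Sigma_1$ be a $G$-cobordism, and let $A_0,A_1$ be $G$-skeletons of its ends. For each pair of colourings, $|M,A_0^{\rm op}\sqcup A_1|$ is a linear form on $H(A_0)\otimes H(A_1^{\rm op})$, and hence a map $H(A_0)\to H(A_1)$. Let
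$$[M]_{A_0,A_1}\colon W(A_0)\to W(A_1)$$
be the map with blocks $D^{|A_1|}\,d_{A_1}^{-1}\,|M,A_0^{\rm op}\sqcup A_1|$. Homeomorphisms of $G$-cobordisms carry $G$-skeletons to $G$-skeletons. So, by (a), this map depends only on $A_0$, $A_1$ and the morphism that $M$ represents.

**Gluing.** For a second cobordism $M'\colon\Sigma_1\to\Sigma_2$,
$$[M'\circ M]_{A_0,A_2}=[M']_{A_1,A_2}\,[M]_{A_0,A_1}. \tag{6}$$
To see this, glue $G$-skeletons of $M$ and $M'$ along $A_1$, and forget the vertices and edges of $A_1$. The sections agree on $\Sigma_1\setminus A_1$, so the result is a $G$-skeleton of $M'\circ M$. Compare the state sums.

* At each vertex of $A_1$, two legs merge into one edge. The sums over dual bases on these edges compute the composite of the two linear maps.
* At each edge of $A_1$, two discs merge into one disc, whose colour is summed over. The factor $d_{A_1}^{-1}$ corrects the weights.
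* At each component of $\Sigma_1\setminus A_1$, two half-open balls merge into one open ball. The factor $D^{|A_1|}$ corrects the count of components.

This proves (6).

**The functor.** For $G$-skeletons $A,A'$ of $\Sigma$, put $\pi_{A,A'}=[\Sigma\times[0,1]]_{A,A'}$. By (6),
$$\pi_{A',A''}\,\pi_{A,A'}=\pi_{A,A''}.$$
So $\pi_{A,A}$ is idempotent, and its image is finitely generated and projective. The maps $\pi_{A,A'}$ restrict to a transitive system of isomorphisms between these images. Identify the images by this system and call the resulting module $|\Sigma|$.

Cylinders are the identities of $\mathrm{Cob}^G$, so (6) also gives
$$\pi_{A_1,A_1'}\,[M]_{A_0,A_1}\,\pi_{A_0',A_0}=[M]_{A_0',A_1'} .$$
Hence $M$ induces a map $|\Sigma_0|\to|\Sigma_1|$ independent of the skeletons. These maps respect composition by (6), and the cylinder induces the identity.

**Monoidality and symmetry.** We have $W(\emptyset)=\Bbbk$ and $W(A\sqcup A')=W(A)\otimes W(A')$. These identifications only regroup tensor factors indexed by vertices, so they are associative and unital. Formula (1) and the normalizing factors are multiplicative under disjoint union. So the identifications restrict to natural isomorphisms
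$$|\Sigma\sqcup\Sigma'|\cong|\Sigma|\otimes|\Sigma'|.$$
The symmetry cobordism is a union of two cylinders with their outgoing ends interchanged. It acts by $\pi_{A,A}\otimes\pi_{A',A'}$ followed by the flip, and hence by the flip on $|\Sigma|\otimes|\Sigma'|$. Finally, a closed $G$-manifold $M$ acts on $\Bbbk$ by multiplication by $|M|$. This proves (b). ∎
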